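\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\graph}{graph}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1.} #2.\par}

\title{Sharp improvement of flatness in annuli and perforated balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an improvement-of-flatness estimate with optimal exponents for stationary integral varifolds in an annulus, in any codimension. The hypotheses concern only the outermost scale. The estimate extends to balls with many sparse holes, with constants independent of the number of holes.

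Both results come from a potential estimate for varifolds whose first variation is a measure. As an application, we obtain the optimal curvature bound for stable minimal hypersurfaces of bounded area in an annulus, in low dimensions.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of De Giorgi and Allard \cite{DG61,All72}, a minimal surface that is close to a single plane in a ball becomes flatter in smaller balls. If a hole is removed from the ball, the surface can be pulled from inside the hole, and the gain inherited from the outer scale competes with a loss created at the inner one.

Fern\'andez-Real, Florit-Simon and Serra \cite[Theorem 2.2]{FFS26} recently quantified this competition. They consider a smooth embedded minimal hypersurface $\Sigma$ in $B_R\setminus\overline{B_1}\subset\R^n$. For \emph{every} $r\in[2,R/2]$, they assume that its part in $B_{2r}\setminus\overline{B_{r/2}}$ is connected, has curvature at most $C_0/r$, and lies within $\eta r$ of a hyperplane through the origin. For $\alpha\in(0,1)$ and small $\eta$, they prove that the distance of this part from the best affine hyperplane satisfies
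\begin{equation}\label{old}
H(\Sigma,r)\le C(n,\alpha,C_0)\,\eta r\big[r^{3-n-\alpha}+(r/R)^\alpha\big].
\end{equation}
Their proof rests on a Liouville theorem that fails at $\alpha=1$, where the fundamental solution and the harmonic quadratic polynomials appear.

In this paper we prove, for $m$-dimensional stationary integral varifolds, the inequality
\[
H(\Sigma,r)\le C(n)\big[r^{2-m}H(\Sigma,2)+(r/R)^2H(\Sigma,R/2)\big].
\]
It yields \eqref{old} with $\alpha=1$, and both exponents are optimal. We assume no smoothness, connectedness or curvature bound. We ask only that the outermost annulus be flat and contain less area than two planes.

We also treat balls with many holes. Such domains are singled out in \cite{FFS26} as the more elaborate setting that arises, for the Bernoulli problem, in \cite{CFFS25}. We show that sparse holes act additively: each contributes at most the curvature of a catenoid of its own size, however many there are.

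Our method is to close the holes at the price of some first variation, and then to work in full balls with a measure as right-hand side. The following works are the closest to ours, besides \cite{FFS26} and its variant in \cite{Flo26}.
\begin{itemize}
\item Maggi and Novack \cite{MN22}, building on \cite{AA81}, prove that codimension-one varifolds of bounded mean curvature are graphical in a long annulus. They assume bounds on the inner boundary and on the area ratios, and a small area deficit at an intermediate scale. Edelen, Spolaor and Velichkov \cite{ESV23} obtain decay-growth estimates for almost-minimizing currents near smooth cones, at a rate given by an epiperimetric inequality. Both works have one hole. For complete ends ($R=\infty$) the optimal rate is classical \cite{Sch83}.
\item Menne \cite{Men12} proves sharp pointwise decay of the tilt-excess, also at higher multiplicity, when the first variation decays like a power at all small scales. We borrow two of his ideas: comparing with a harmonic function in $L^1$ by duality, and iterating on its Hessian to reach an endpoint. Here we need an estimate that is linear in the first variation and assumes no decay of it.
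\item The form of that estimate is modelled on the potential estimates for elliptic equations of Duzaar, Kuusi and Mingione \cite{DM11,KM12}.
\end{itemize}

\section{Main results}

Throughout, $2\le m<n$, a \emph{plane} is an affine $m$-plane in $\R^n$, and a \emph{varifold} is an integral $m$-varifold in an open subset of $\R^n$. We write $\mu=\mu_V$ for the weight of $V$, $\Sigma$ for its support, and $T$ for the orthogonal projection onto its approximate tangent space. The total first variation is $\nu=\nu_V=\|\delta V\|$, so that
\[
\Big|\int\dv_TX\,d\mu\Big|\le\int|X|\,d\nu\qquad\text{for all }X\in C^1_c.
\]
Measures are extended by zero outside their domain. A point of $\Sigma$ is \emph{regular} if near it $V$ is a smooth submanifold with multiplicity one. Unless otherwise indicated, $c$ and $C$ are positive constants depending only on $n$.

\begin{definition}[Heights]
Let $A_r(x):=B_{2r}(x)\setminus\overline{B_{r/2}(x)}$. The \emph{annular height} and the \emph{mean flatness} are
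\begin{align*}
H(\Sigma,x,r)&:=\inf_P\sup_{\Sigma\cap A_r(x)}\dist(\cdot,P),\\
E(V,x,r)&:=\inf_P\,r^{-m-1}\int_{B_r(x)}\dist(\cdot,P)\,d\mu,
\end{align*}
where $P$ ranges over all planes and $\sup\emptyset=0$. We omit $x$ when $x=0$. We define $H_0(\Sigma,r)$ like $H(\Sigma,r)$, using only planes through the origin.
\end{definition}

All these infima are attained, and for $m=n-1$ the heights $H,H_0$ are those of \cite{FFS26}. We begin with one hole.

\begin{theorem}\label{thm:ann}
Let $\tau\in(0,1)$. There are $C,L$ depending only on $n$, and $\eta_0,R_0>0$ depending only on $n,\tau$, with the following property.

Let $R\ge R_0$, and let $V$ be a stationary varifold in $B_R\setminus\overline{B_1}$ such that
\begin{equation}\label{outer}
H_0(\Sigma,R/2)\le\eta_0R,\qquad \mu(A_{R/2})\le(2-\tau)\,\omega_m\big(R^m-(R/4)^m\big).
\end{equation}
Then, for every $r\in[2,R/2]$,
\begin{equation}\label{main}
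H(\Sigma,r)\le C\big[r^{2-m}H(\Sigma,2)+(r/R)^2H(\Sigma,R/2)\big].
\end{equation}
Moreover, every $x\in\Sigma$ with $L\le|x|\le R/2$ is regular, and
\begin{equation}\label{maincurv}
|\II_\Sigma|(x)\le C\big[|x|^{-m}H(\Sigma,2)+R^{-2}H(\Sigma,R/2)\big].
\end{equation}
\end{theorem}

Since $H(\Sigma,2)\le4$ always, the theorem gives decay with no information about $V$ near the hole. It implies the endpoint case of \eqref{old}, and hence all the other cases.

\begin{corollary}\label{cor:end}
Let $\Sigma$ be a smooth, properly embedded minimal hypersurface in $B_R\setminus\overline{B_1}$, with $R\ge4$. Assume that, for all $r\in[2,R/2]$, the set $\Sigma\cap A_r$ is connected, $|\II_\Sigma|\le C_0/r$ on it, and $H_0(\Sigma,r)\le\eta r$. If $\eta$ is small in terms of $n$ and $C_0$, then
\[
H(\Sigma,r)\le C(n)\,\eta r\big[r^{2-n}+r/R\big]\qquad\text{for all }r\in[2,R/2].
\]
\end{corollary}

Next we allow any number of holes.

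\begin{theorem}\label{thm:holes}
Let $\tau\in(0,1)$. There are $C,L$ depending only on $n$, and $\eta_0=\eta_0(n,\tau)>0$, with the following property.

Let $x_1,\dots,x_N\in B_{1/8}$ and $\rho_1,\dots,\rho_N>0$ satisfy
\begin{equation}\label{sparse}
\sum_i\rho_i^{m-1}\le\eta_0,\qquad \max_i\sum_{j\ne i}\Big(\frac{\rho_j}{|x_i-x_j|}\Big)^{m-1}\le\eta_0.
\end{equation}
Let $V$ be a stationary varifold in $B_1\setminus\bigcup_i\overline{B_{\rho_i}(x_i)}$ satisfying \eqref{outer} with $R=1$. Let $V^\circ$ be its restriction to the complement of $\bigcup_iB_{3\rho_i}(x_i)$. Put $h_0:=H(\Sigma,1/2)$, $h_i:=H(\Sigma,x_i,2\rho_i)\le4\rho_i$, and
\[
\Phi(x,r):=h_0+\sum_{i=1}^N\frac{h_i\,\rho_i^{m-2}}{(r+|x-x_i|)^m}.
\]
Then the following hold for every $x\in\overline{B_{1/2}}$.
\begin{itemize}
\item[(a)] If $0<r\le\frac14$ and $r+|x-x_i|\ge L\rho_i$ for all $i$, then $E(V^\circ,x,r)\le Cr\,\Phi(x,r)$.
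\item[(b)] If $x\in\Sigma$ and $|x-x_i|\ge L\rho_i$ for all $i$, then $x$ is regular and
\[
|\II_\Sigma|(x)\le C\,\Phi(x,0)\le Ch_0+4C\sum_{i=1}^N\frac{\rho_i^{m-1}}{|x-x_i|^m}.
\]
\end{itemize}
\end{theorem}

For example, \eqref{sparse} holds for $N$ holes of radius $\rho$ evenly spread over a fixed $m$-disc, as soon as $N\rho^{m-1}$ is small. Corollary~\ref{cor:any} below covers holes in arbitrary position, when the area near them is known.

\begin{remark}[Sharpness]\leavevmode
\begin{itemize}
\item An end of the $m$-dimensional catenoid satisfies \eqref{outer} for all large $R$, and $H(\Sigma,r)$ is comparable to $r^{2-m}$ for large $r$. Letting $R\to\infty$ shows that the first exponent in \eqref{main} is optimal.
\item Dilate by $R$ a fixed, very flat minimal graph through the origin with $\II(0)\ne0$. Then $H(\Sigma,r)$ is comparable to $r^2/R$ for $r\ll R$, so the second exponent is optimal.
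\item A nonplanar cone violates \eqref{main} at $r=\sqrt R$ when $R$ is large. Two planes at a small angle therefore show that $\tau=0$ is not allowed. Three half-planes at $120^\circ$ show that the flatness in \eqref{outer} is needed.
\item The second condition in \eqref{sparse} cannot be dropped. Add to a plane a small $m$-disc of radius $d$ crossing it at the origin, and cover the boundary of the disc by about $(d/\rho)^{m-1}$ holes of radius $\rho\ll d$. The other hypotheses hold, but the origin is singular.
\end{itemize}
\end{remark}

Both theorems are derived from the following estimate in balls.

\begin{theorem}\label{thm:pot}
There are $\ep,C>0$, depending only on $n$, with the following property. Let $0<r\le R$, and let $V$ be a varifold in $B_R(x)$ such that
\begin{equation}\label{hyp}
\mu(B_R(x))\le(1+\ep)\omega_mR^m,\qquad \nu(B_s(x))\le\ep s^{m-1}\quad\text{for all }s\in[r,R].
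\end{equation}
Then
\[
\frac{E(V,x,r)}r\le C\bigg[\frac{E(V,x,R)}R+\int_{B_R(x)}\frac{d\nu(p)}{(r+|p-x|)^m}\bigg].
\]
\end{theorem}

Our application assumes neither flatness nor multiplicity one.

\begin{theorem}\label{thm:stable}
Let $3\le n\le7$. Let $\Sigma$ be a smooth, properly embedded, stable minimal hypersurface in $B_R\setminus\overline{B_1}\subset\R^n$ with ${\rm Area}(\Sigma)\le\Lambda R^{n-1}$. Then
\[
|\II_\Sigma|(x)\le C(n,\Lambda)\big(|x|^{1-n}+R^{-1}\big)\qquad\text{for }x\in\Sigma,\quad2\le|x|\le R/2.
\]
\end{theorem}

\begin{remark}
The interior estimate of \cite{SS81} gives $C/|x|$. The first two examples above show that both terms in Theorem~\ref{thm:stable} are needed. As $R\to\infty$, one recovers the known curvature decay for the ends of hypersurfaces with finite index and Euclidean area growth \cite{Sch83,Tys89,FFS26}. For finite $R$, the theorem gives a pointwise rate in Euclidean neck regions of the kind studied in \cite{CKM17,BS18}.
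\end{remark}

\section{Improvement of flatness with measure data}

\subsection{Preliminaries}
We use four classical facts; see \cite[\S\S4--8]{All72} and \cite[\S\S17, 24, 41, 42]{Sim83}.
\begin{itemize}
\item[(F1)] Varifolds with locally bounded masses and $\nu_k\to0$ subconverge to a stationary (integral) varifold. A stationary varifold supported in a plane has locally constant multiplicity on that plane.
\item[(F2)] If $V$ is stationary in $B_s(x)$, then $t^{-m}\mu(B_t(x))$ is nondecreasing for $t\le s$, and it is constant only for cones. If also $x\in\Sigma$ and $g\ge0$ is convex, then $\omega_ms^mg(x)\le\int_{B_s(x)}g\,d\mu$.
\item[(F3)] There is $\delta_A=\delta_A(n)\in(0,1)$ such that, if $V$ is stationary in $B_1$, $0\in\Sigma$ and $\mu(B_1)\le(1+\delta_A)\omega_m$, then in $B_{\delta_A}$ it is a smooth multiplicity-one graph over its tangent plane at $0$, with $C^2$ norm at most $C$. Stationary varifolds converging to a multiplicity-one plane converge locally smoothly.
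\item[(F4)] For $g\in C^1_c$ we have $\|g\|_{L^{m/(m-1)}(\mu)}\le C_S\big(\int|T\nabla g|\,d\mu+\int|g|\,d\nu\big)$, with $C_S=C_S(n)$.
\end{itemize}

Under \eqref{hyp}, the errors in the monotonicity formula need not be summable over scales. Integrality nevertheless preserves the mass bound.

\begin{lemma}\label{lem:mass}
There are $c_1,C>0$, depending only on $n$, with the following property. Given $\delta>0$, if \eqref{hyp} holds with $\ep$ small in terms of $n$ and $\delta$, then:
\begin{itemize}
\item[(a)] $\mu(B_s(x))\le(1+\delta)\omega_ms^m$ for all $s\in[r,R]$.
\item[(b)] If $r\le R/2$, then either $\mu(B_r(x))\le Cr\,\nu(B_{2r}(x))\le\frac12\omega_mr^m$, or $\mu(B_s(x))\ge c_1s^m$ for all $s\in[2r,R]$.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $x=0$ and $\delta\le\delta_A$.

(a) Let $W$ be stationary in $B_1$, with mass at most $(1+\delta/2)\omega_m$, and let $\theta$ be small. If the support of $W$ meets $\overline{B_\theta}$, we apply (F3) at a point of the intersection. In $\overline{B_\theta}$, $W$ is then a graph of slope at most $C\theta$ over a subset of a disc of radius $\theta$. So we can fix $\theta=\theta(n,\delta)$ such that always $\mu_W(\overline{B_\theta})\le(1+\delta/4)\omega_m\theta^m$. By (F2), also $\mu_W(\overline{B_s})\le(1+\delta/2)\omega_ms^m$ for $s<1$.

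It follows from (F1) that, for small $\ep$, the bounds $\mu(B_1)\le(1+\delta/2)\omega_m$ and $\nu(B_1)\le\ep$ imply
\[
\mu(B_\theta)\le(1+\delta/2)\omega_m\theta^m,\qquad\mu(B_s)\le(1+\delta)\omega_ms^m\quad\text{for }s\in[\theta,1].
\]
We iterate this at the radii $\theta^kR\ge r$.

(b) Consider first a varifold in $B_1$, and let $M(s):=\mu(B_s)$. Radial cutoffs in (F4) give $M^{1-1/m}\le C_S(M'+\nu(B_1))$ a.e. If $M(1/2)^{1-1/m}>2C_S\nu(B_1)$, then $(M^{1/m})'\ge(2mC_S)^{-1}$ a.e.\ in $(1/2,1)$, so $M(1)\ge(4mC_S)^{-m}=:2c_0$. Thus $M(1)\le c_0$ implies $M(1/2)\le2C_Sc_0^{1/m}\nu(B_1)$. By scaling, for $s\in[2r,R]$,
\[
\mu(B_s)\le c_0s^m\quad\Longrightarrow\quad\mu(B_{s/2})\le Cs\,\nu(B_s)\le C\ep s^m\le c_0(s/2)^m.
\]
If the left inequality holds for some $s=2^kr\le R$ with $k\ge1$, we descend to $s=2r$ and obtain the first alternative. Otherwise the second holds with $c_1=2^{-m}c_0$.
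\end{proof}

We call a ball $B_\rho(x)$ \emph{$\delta$-good} if
\begin{gather*}
\nu(B_\rho(x))\le\delta\rho^{m-1},\qquad\mu(B_\rho(x))\le(1+\delta)\omega_m\rho^m,\\
\mu(B_s(x))\ge c_1s^m\quad\text{for all }s\in[\delta\rho,\rho].
\end{gather*}

\begin{remark}\label{rem:good}
Suppose that $B_1$ is $\delta_k$-good for $V_k$, with $\delta_k\to0$. Any subsequential limit is stationary, has the origin in its support, and has mass at most $\omega_m$. By (F2) and (F3) it is a multiplicity-one plane through the origin. In particular no mass escapes to $\partial B_1$. Hence $E(V_k,1)\to0$, and planes attaining $E(V_k,1)$ converge to the limit plane along the subsequence.
\end{remark}

The next lemma bounds the quadratic excess by the square of the $L^1$ height.

\begin{lemma}\label{lem:cacc}
Let $V$ be a varifold in $B_1$. Let $P$ be a plane meeting $B_1$, let $\pi$ be the orthogonal projection onto its direction, and put $b:=\int_{B_1}\dist(\cdot,P)\,d\mu$. Then
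\[
\int_{B_{1/2}}\big(\dist(\cdot,P)^2+|T-\pi|^2\big)\,d\mu\le C\big(b^2+\nu(B_1)\big).
\]
\end{lemma}

\begin{proof}
Fix $p\in P\cap B_1$ and let $w(x):=\pi^\perp(x-p)$. Then $|w|=\dist(\cdot,P)\le2$, and
\[
\dv_Tw=\tfrac12|T-\pi|^2,\qquad|Tw|=|(T-\pi)w|\le|T-\pi||w|.
\]
Take $\phi\in C_c^1(B_1;[0,1])$ equal to $1$ on $B_{1/2}$, and set
\[
J:=\int\phi^{2m}|w|^2d\mu,\qquad I:=\int\phi^{2m+2}|T-\pi|^2d\mu,\qquad g:=\phi^{2m+2}|w|^2.
\]
Testing the first variation with $\phi^{2m+2}w$ gives $I\le C\sqrt{IJ}+C\nu(B_1)$, so $I\le C(J+\nu(B_1))$. Then (F4) gives $\|g\|_{L^{m/(m-1)}}\le C(J+\nu(B_1))$. By H\"older's inequality with exponents $\frac{m+1}{m-1}$ and $\frac{m+1}2$,
\[
J=\int g^{\frac m{m+1}}|w|^{\frac2{m+1}}d\mu\le C\big(J+\nu(B_1)\big)^{\frac m{m+1}}(b^2)^{\frac1{m+1}}.
\]
Young's inequality yields $J\le C(b^2+\nu(B_1))$, and the lemma follows.
\end{proof}

We also need a version of the Lipschitz approximation of \cite{All72,Bra78}, which we prove for completeness. We write $x=(y,z)\in\R^m\times\R^{n-m}$, denote balls of $\R^m$ by $B'$, and set $\sigma:=1/32$ and $Z:=B'_\sigma\times\{|z|<\sigma\}\subset B_{1/16}$.

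\begin{lemma}\label{lem:lip}
Let $B_1$ be $\delta$-good for $V$. Rotate so that $E(V,1)$ is attained by the plane $\{z=z_0\}$, and put
\begin{equation}\label{rem}
\cR:=E(V,1)^2+\nu(B_1).
\end{equation}
If $\delta$ is small, there is a $1$-Lipschitz map $u:\R^m\to\R^{n-m}$ such that, for every bounded Borel function $F$,
\begin{equation}\label{transfer}
\Big|\int_ZF(x,T)\,d\mu-\int_{Z\cap\graph u}F(x,T_u)\,d\mathcal H^m\Big|\le C\cR\sup|F|,
\end{equation}
where $T_u$ is the tangent projection of the graph. Moreover, $|z_0|+\sup_{B'_\sigma}|u|\to0$ as $\delta\to0$, uniformly in $V$.
\end{lemma}

\begin{proof}
Let $\pi$ be the projection onto $\R^m$, and let $\lambda:=\nu+|T-\pi|^2\mu$. By Remark~\ref{rem:good}, as $\delta\to0$ we have $\cR\to0$, $z_0\to0$, and $V$ converges to $\{z=0\}$. By Lemma~\ref{lem:cacc}, $\lambda(B_{1/2})\le C\cR$.

\step1{The good set}
By Remark~\ref{rem:good}, there is $\delta_1=\delta_1(n)\in(0,1)$ with the following property. If $B_\rho(x)$ is $\delta_1$-good and $\int_{B_\rho(x)}|T-\pi|^2d\mu\le\delta_1\rho^m$, then for all $x'=(y',z')\in\overline{B_{\rho/2}(x)}$,
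\begin{align}
\mu(B_{\rho/4}(x'))&<c_1(\rho/4)^m&&\text{if }|z'-z|\ge\rho/3,\label{off}\\
\mu(B_{\rho/4}(x'))&\ge\tfrac12\omega_m(\rho/4)^m&&\text{if }z'=z.\label{on}
\end{align}
Let $\ep_1\le\delta_1$ be given by Lemma~\ref{lem:mass} for $\delta_1$. For small $\delta$ we have $\mu(B_{1/4}(x))\le(1+\ep_1)\omega_m4^{-m}$ for all $x\in\overline{B_{1/16}}$. Define the closed set
\[
G:=\big\{x\in\overline{B_{1/16}}:\ \lambda(B_s(x))\le\ep_1s^m\text{ and }\mu(B_s(x))\ge c_1s^m\text{ for all }s\in(0,\tfrac14]\big\}.
\]
By Lemma~\ref{lem:mass}(a), $B_\rho(x)$ is $\delta_1$-good for all $x\in G$ and $\rho\le1/4$.

For distinct $x,x'\in G$, apply \eqref{off} with $\rho=2|x-x'|$. It gives $|z-z'|<\frac23|x-x'|$, so $|z-z'|\le|y-y'|$. By Kirszbraun's theorem, $G$ lies in the graph of a $1$-Lipschitz map $u$. At points of $G$ the density ratios lie between $c_1/\omega_m$ and $1+\delta_1<2$. Since $V$ is integral, $\mu$ and $\mathcal H^m$ agree on $G$, and $T=T_u$ a.e.\ there.

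\step2{The mass outside $G$}
Let $x\in B_{1/16}\setminus G$ have density at least one. The bound on $\lambda$ in the definition of $G$ must fail at some radius, since otherwise Lemma~\ref{lem:mass}(b) with $r\to0$ would give $x\in G$. Every such radius $s$ satisfies $\ep_1s^m\le C\cR$, so $s<1/20$. Choose one, $t_x$, larger than half their supremum. Lemma~\ref{lem:mass}(a) on $[5t_x,1/4]$ gives
\[
\mu(B_{5t_x}(x))\le Ct_x^m\le C\lambda(B_{t_x}(x)).
\]
By Vitali's covering lemma, $\mu(B_{1/16}\setminus G)\le C\cR$.

Together with the lower mass bound on $G$, this shows that $G$ converges to $\overline{B'_{1/16}}\times\{0\}$ in Hausdorff distance as $\delta\to0$. In particular $\sup_{B'_\sigma}|u|\to0$.

\step3{The graph outside $G$}
Let $y\in B'_\sigma\setminus\pi(G)$ and $d:=\dist(y,\pi(G))>0$. Choose $(y',z')\in G$ with $|y-y'|=d$. Both $d$ and $|z'|$ are small, so the ball $B_{d/2}((y,z'))$ lies in $B_{1/16}$. It projects into $B'_d(y)$, and hence misses $G$. By \eqref{on} for $B_{2d}((y',z'))$, its mass is at least $cd^m$. Vitali's lemma for the discs $B'_d(y)$ now gives
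\[
|B'_\sigma\setminus\pi(G)|\le C\mu(B_{1/16}\setminus G)\le C\cR.
\]
The three steps together prove \eqref{transfer}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pot}}
An iteration on $E$ alone loses a constant factor at each step, and so misses the endpoint. As in \cite{Men12}, we follow a second-order quantity as well. We define it without reference to a plane, because under \eqref{hyp} the approximating planes may turn through a large angle.

Fix a radial $\psi\in C_c^\infty(B_1;[0,1])$ equal to $1$ on $B_{1/2}$. Put $\psi_t:=\psi(\cdot/t)$ and
\[
\ba(t):=-\frac{\int T\otimes T\nabla\psi_t\,d\mu}{\int\psi_t\,d\mu}\in\R^{n\times n}\otimes\R^n.
\]
This tensor scales like a curvature. On a smooth minimal submanifold it is an average of the tangential derivative of $T$, which is the curvature tensor used by Hutchinson \cite{Hut86}.

\begin{lemma}\label{lem:step}
There is $C_1=C_1(n)$ with the following property. For each $\theta\in(0,1/64]$ there are $\delta,C_\theta>0$, depending only on $n,\theta$, such that if $B_1$ is $\delta$-good and $\cR$ is as in \eqref{rem}, then
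\begin{align}
|\ba(\theta)|&\le C_1E(V,1)+C_\theta\cR,\label{s1}\\
|\ba(\theta^2)-\ba(\theta)|&\le C_\theta\cR,\label{s2}\\
E(V,\theta)&\le C_1\theta|\ba(\theta)|+C_1\theta^2E(V,1)+C_\theta\cR.\label{s3}
\end{align}
\end{lemma}

\begin{proof}
Write $b:=E(V,1)$, and take $u,z_0$ from Lemma~\ref{lem:lip}. For small $\delta$ we have $|u|\le\sigma/4$ on $B'_\sigma$ and $|z_0|\le\theta^2/4$. By \eqref{transfer} and Lemma~\ref{lem:cacc},
\begin{equation}\label{ubound}
\int_{B'_\sigma}|u-z_0|\le b+C\cR,\qquad\int_{B'_\sigma}\big(|u-z_0|^2+|Du|^2\big)\le C\cR.
\end{equation}

\step1{Harmonic approximation}
Test the first variation with $\chi(z)\varphi(y)\mathbf e_{m+l}$, where $\varphi\in C^1_c(B'_\sigma)$ and $\chi\in C_c^1(\{|z|<\sigma\})$ equals $1$ for $|z|\le\sigma/2$. On the graph, the tangential divergence of this field times the area element equals $Du_l\cdot D\varphi+O(|Du|^2|D\varphi|)$. So \eqref{transfer} and \eqref{ubound} give
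\[
\Big|\int Du_l\cdot D\varphi\Big|\le C\cR\,\|D\varphi\|_\infty.
\]
By approximation, this holds for all $\varphi\in C^1(\overline{B'_\sigma})$ vanishing on the boundary.

Let $v$ be harmonic in $B'_\sigma$ with $v=u$ on the boundary. Solve $-\Delta\varphi={\rm sign}(u_l-v_l)$ with zero boundary values. Then $\|\varphi\|_{C^1}\le C$, and
\[
\int|u_l-v_l|=\int D(u_l-v_l)\cdot D\varphi=\int Du_l\cdot D\varphi.
\]
With \eqref{ubound} and interior estimates, we obtain
\begin{equation}\label{harm}
\int_{B'_\sigma}|u-v|\le C\cR,\qquad\|v-z_0\|_{C^3(B'_{\sigma/2})}\le C(b+\cR).
\end{equation}
Let $\ell$ be the first-order Taylor polynomial of $v$ at $0$. Using its graph as a competitor, \eqref{transfer} and \eqref{harm} give
\begin{equation}\label{taylor}
E(V,\theta)\le C\theta^{-m-1}\Big(\int_{B'_\theta}|u-\ell|+\cR\Big)\le C\theta|D^2v(0)|+C\theta^2b+C_\theta\cR.
\end{equation}

\step2{Computation of $\ba$}
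Let $t\in\{\theta,\theta^2\}$. In this step the implicit constants may depend on $\theta$. The function $\Psi(y):=\psi_t(y,z_0)$ is radial, is supported in $B'_\theta$, and has $\int\Psi\ge c\theta^{2m}$. For an $(n-m)\times m$ matrix $M$, put $\mathcal L(M):=\left(\begin{smallmatrix}0&M^{\mathsf T}\\M&0\end{smallmatrix}\right)$. On the graph,
\[
T_u-\pi=\mathcal L(Du)+O(|Du|^2),\qquad T_u\nabla\psi_t=D\Psi+O(|Du|+|u-z_0|),
\]
and the area element is $1+O(|Du|^2)$. Testing with the fields $\psi_t\mathbf e_j$ gives $\int T\nabla\psi_t\,d\mu=O(\cR)$. Hence, by \eqref{transfer} and \eqref{ubound},
\begin{align*}
\int T\otimes T\nabla\psi_t\,d\mu&=\int(T-\pi)\otimes T\nabla\psi_t\,d\mu+O(\cR)\\
&=\int\mathcal L(Du)\otimes D\Psi\,dy+O(\cR).
\end{align*}
Moving the derivative from $u$ to $\Psi$ and using \eqref{harm}, we may replace $u$ by $v$ with an error $O(\cR)$. Integration by parts and the mean value property give
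\[
-\int\mathcal L(Dv)\otimes D\Psi\,dy=S\int\Psi\,dy,\qquad S:=\sum_{j=1}^m\mathcal L(\partial_jDv(0))\otimes\mathbf e_j.
\]
Here $|S|=\sqrt2\,|D^2v(0)|\le C(b+\cR)$. Finally, \eqref{transfer} and \eqref{ubound} give $\int\psi_t\,d\mu=\int\Psi+O(b+\cR)$. For small $\delta$ we conclude that
\[
\ba(t)=S+O\big(\cR+(b+\cR)^2\big)=S+O(\cR).
\]
Since $S$ does not depend on $t$, this proves \eqref{s1} and \eqref{s2}. With \eqref{taylor}, it also proves \eqref{s3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pot}]
We may assume $x=0$ and $R=1$. Set
\[
\cP:=E(V,1)+\int_{B_1}(r+|p|)^{-m}\,d\nu(p).
\]
We must show that $E(V,r)\le Cr\cP$.

\step1{Reduction to good balls}
Let $C_2:=C_1^2+C_1+1$, and fix $\theta\le1/64$ with $4C_2^2\theta\le1$. By \eqref{s1}, \eqref{s3} and Remark~\ref{rem:good}, we can fix $\delta\in(0,1)$ so that Lemma~\ref{lem:step} applies and, whenever $B_1$ is $\delta$-good, $E(V,1)\le1$ and
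\begin{equation}\label{rough}
E(V,\theta)\le C_2\theta E(V,1)+C\nu(B_1).
\end{equation}
Let $\ep\le\delta$ be given by Lemma~\ref{lem:mass}.

If $r\ge\delta/2$, the claim follows from $E(V,r)\le r^{-m-1}E(V,1)$. If the first alternative of Lemma~\ref{lem:mass}(b) holds, then
\[
E(V,r)\le r^{-m}\mu(B_r)\le Cr^{1-m}\nu(B_{2r})\le Cr\cP.
\]
In the remaining case, $B_s$ is $\delta$-good for all $s\in[2r/\delta,1]$. Put $s_k:=\theta^k$, and let $K$ be the last index with $s_K\ge2r/\delta$. Write
\[
E_k:=E(V,s_k),\qquad f_k:=s_k^{1-m}\nu(B_{s_k}),\qquad\cR_k:=E_k^2+f_k.
\]

\step2{Summing the errors}
Since $s_K\ge r$, summing a geometric series under the integral gives
\[
\sum_{k\le K}\frac{f_k}{s_k}=\int\sum_{k\le K,\ s_k>|p|}s_k^{-m}\,d\nu(p)\le C\cP.
\]
We square \eqref{rough} at scale $s_k$ and use $f_k\le1$ and $2C_2^2\theta\le\frac12$. This gives
\[
\frac{E_{k+1}^2}{s_{k+1}}\le\frac12\frac{E_k^2}{s_k}+C\frac{f_k}{s_k}\qquad\text{for }k<K.
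\]
As $E_0^2\le E_0\le\cP$, it follows that $\sum_{k\le K}\cR_k/s_k\le C\cP$.

\step3{Conclusion}
By \eqref{s1}, $|\ba(s_1)|\le C\cP$. By \eqref{s2} at scale $s_k$, $|\ba(s_{k+2})-\ba(s_{k+1})|\le C\cR_k/s_k$. Step 2 then gives $|\ba(s_{k+1})|\le C\cP$ for all $k\le K$. Now \eqref{s3} at scale $s_k$ yields
\[
\frac{E_{k+1}}{s_{k+1}}\le C_1|\ba(s_{k+1})|+C_1\theta\frac{E_k}{s_k}+C\frac{\cR_k}{s_k}\le\frac12\frac{E_k}{s_k}+C\cP.
\]
Hence $E_K\le Cs_K\cP$. Since $r\le s_K\le2r/(\delta\theta)$, we obtain $E(V,r)\le CE_K\le Cr\cP$.
\end{proof}

\section{Improvement of flatness in perforated balls}

\subsection{Preliminaries}
The simplest way to dispose of a hole is to \emph{cut} around it. Let $V$ be stationary outside finitely many balls $\overline{B_{\rho_i}(x_i)}$, and assume that the numbers
\[
q_i:=\rho_i^{-1}\mu(B_{3\rho_i}(x_i))
\]
are finite. Choose $t_i\in(2\rho_i,3\rho_i)$ at which $t\mapsto\mu(B_t(x_i))$ has derivative at most $q_i$. Let $W_0$ be the restriction of $V$ to the complement of $\bigcup_iB_{t_i}(x_i)$, regarded as a varifold across the holes. Multiplying test fields by radial cutoffs and passing to the limit, we find
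\begin{equation}\label{cut}
\nu_{W_0}\le\sum_i\nu_i,\qquad\nu_i\text{ concentrated on }\partial B_{t_i}(x_i),\qquad\nu_i(\R^n)\le2q_i.
\end{equation}
This already gives a result for holes in arbitrary position.

\begin{corollary}\label{cor:any}
There is $\ep'=\ep'(n)>0$ with the following property. Let $V$ be stationary in $B_1\setminus\bigcup_{i=1}^N\overline{B_{\rho_i}(x_i)}$, with $0\in\Sigma$ and $|x_i|\ge6\rho_i$ for all $i$. Assume that $\mu(B_1)\le(1+\ep')\omega_m$ and that $\sum_{|x_i|<s}q_i\le\ep's^{m-1}$ for all $s>0$. Then $0$ is regular, and
\[
|\II_\Sigma|(0)\le C\Big(E(V,1)+\sum_iq_i|x_i|^{-m}\Big).
\]
\end{corollary}

\begin{proof}
On $B_{3\rho_i}(x_i)$ we have $|p|\ge|x_i|/2$. By \eqref{cut}, $W_0$ satisfies \eqref{hyp} for all $r>0$, with $\ep=2^m\ep'$. Lemma~\ref{lem:mass}(a) and (F3) show that $0$ is regular. At any regular point $x$, Taylor expansion gives
\begin{equation}\label{curv}
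|\II_\Sigma|(x)\le C\liminf_{r\to0}E(V,x,r)/r,
\end{equation}
because the $L^1(B_1')$ distance to affine maps is a norm on quadratic forms. The claim follows from Theorem~\ref{thm:pot} applied to $W_0$.
\end{proof}

For sparse holes the numbers $q_i$ are bounded automatically. For one hole, this is the exterior monotonicity formula; compare \cite{MN22}. Note that, given $L$, condition \eqref{sparse} with $\eta_0$ small makes the balls $B_{2L\rho_i}(x_i)$ disjoint and contained in $B_{1/4}$.

\begin{lemma}\label{lem:area}
In the setting of Theorem~\ref{thm:holes}, if $\eta_0$ is small in terms of $n$, then $\mu(B_{3\rho_i}(x_i))\le C\rho_i^m$ for every $i$.
\end{lemma}

\begin{proof}
The number $M:=\max_j\rho_j^{-m}\mu\big(B_{3\rho_j}(x_j)\setminus B_{2\rho_j}(x_j)\big)$ is finite, because these shells are compactly contained in the domain of $V$. Fix $i$ and write $t:=|x-x_i|$. Let $\zeta$ be smooth and nondecreasing, with values in $[0,1]$, vanishing near $[0,\rho_i]$. The field
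\begin{equation}\label{field}
Y:=\zeta(t)\,(t^2+\rho_i^2)^{-m/2}(x-x_i)
\end{equation}
satisfies $|Y|\le t^{1-m}$ and $\dv_TY\ge m\zeta(t)\rho_i^2(t^2+\rho_i^2)^{-m/2-1}\ge0$.

Multiply $Y$ by a cutoff in $C^1_c(B_1)$ equal to $1$ on $B_{1/2}$. For each $j\ne i$, multiply it also by a cutoff that vanishes on $B_{2\rho_j}(x_j)$ and equals $1$ outside $B_{3\rho_j}(x_j)$. Stationarity gives
\[
c\rho_i^{-m}\int_{B_{3\rho_i}(x_i)}\zeta\,d\mu\le C\mu(A_{1/2})+CM\sum_{j\ne i}\frac{\rho_j^{m-1}}{|x_i-x_j|^{m-1}}\le C+C\eta_0M.
\]
Let $\zeta$ increase to the indicator function of $(\rho_i,\infty)$. Taking the maximum over $i$ gives $M\le C$ for small $\eta_0$, and then the same inequality gives the claim.
\end{proof}

The next lemma carries information from the outer annulus to the whole ball.

\begin{lemma}\label{lem:max}
Let $W$ be a varifold in $B_1$, and let $P$ be a plane with $\dist(0,P)\le2$. Suppose that $\dist(\cdot,P)\le\kappa$ on the support of $W$ in $A_{1/2}$. Then
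\begin{gather*}
\mu_W(B_1)\le C\big(\mu_W(A_{1/2})+\nu_W(B_1)\big),\\
\int_{B_1}\dist(\cdot,P)\,d\mu_W\le C\big(\kappa\,\mu_W(B_1)+\nu_W(B_1)\big).
\end{gather*}
\end{lemma}

\begin{proof}
Let $\xi\in C^1_c(B_1;[0,1])$ equal $1$ on $B_{1/2}$. Testing with $\xi x$ gives the first bound.

For the second, let $w(x):=e\cdot(x-p)$, where $p\in P$ and $e$ is a unit normal to $P$. Let $\Gamma$ be smooth and convex, with $\Gamma=0$ on $[-\kappa,\kappa]$ and $|\Gamma'|\le1$. The field
\[
X:=(1-|x|^2)\Gamma'(w)\,e+2\Gamma(w)\,x
\]
is bounded by $C$ and vanishes on the support of $W$ in $A_{1/2}$. It satisfies
\[
\dv_TX=(1-|x|^2)\Gamma''(w)|Te|^2+2m\Gamma(w)\ge2m\Gamma(w).
\]
Testing with $\xi X$ and letting $\Gamma\to(|\cdot|-\kappa)_+$, we get $\int(|w|-\kappa)_+\,d\mu_W\le C\nu_W(B_1)$. We sum this over an orthonormal basis of normals.
\end{proof}

Cutting costs about $\rho_i^{m-1}$ even if the surface is very flat near the hole. In that case we \emph{fill} the hole instead.

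\begin{lemma}\label{lem:fill}
Let $L\ge12$ satisfy $2((L-2)^m-1)>\frac32L^m$. There is $\eta_1=\eta_1(n,L)>0$ with the following property.

Let $V$ be stationary in $B_L\setminus\overline{B_1}$, with mass at most $\frac32\omega_mL^m$ and $h:=H(\Sigma,2)\le\eta_1$. Then there is a varifold $W$ in $B_L$, equal to $V$ outside $B_3$, such that $\nu_W$ is concentrated in $B_3$ and $\nu_W(B_3)\le C(n)h$. Moreover, for every plane $P$,
\begin{equation}\label{sup}
\sup_{\Sigma\cap B_4}\dist(\cdot,P)\le h+C\int_{B_5}\dist(\cdot,P)\,d\mu_W.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\Sigma$ misses the shell $\{9/8<|x|<5/4\}$. Testing with the field \eqref{field} for the unit hole, cut off in this shell, gives $\mu(B_{5/4})=0$. So $W:=V$ is stationary in $B_L$, and \eqref{sup} follows from (F2).

Suppose now that $\Sigma$ meets the shell. Rotate so that $h$ is attained by $P_0=\{z=z_0\}$. If $\eta_1\le1/10$, then $|z_0|+h\le3/2$.

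Consider a sequence of such varifolds with $h\to0$. By (F1) and (F2), a subsequential limit coincides in $A_2$ with a horizontal plane of some integer multiplicity $Q\ge1$. Add to the limit the part of this plane in $\overline{B_1}$, with the same multiplicity. The result is stationary in $B_L$ and has a point of density $Q$ in $B_2$. By (F2), $Q(L-2)^m\le\frac32L^m+Q$, so $Q=1$.

Hence, by (F3), for small $\eta_1$ the part of $V$ in $B_4\cap\{3/2<|y|<3\}$ is the multiplicity-one graph of $z_0+u$, where $|u|\le h$ and $u$ is small in $C^2$. The minimal surface system reads $g^{ij}(Du)\partial_{ij}u=0$. Schauder estimates therefore give $\|u\|_{C^2(\{2\le|y|\le5/2\})}\le C(n)h$.

Let $\chi$ be a smooth cutoff vanishing for $|y|\le2$ and equal to $1$ for $|y|\ge9/4$. Define $W$ by replacing the part of $V$ in $B_4\cap\{|y|\le5/2\}$ with the graph of $z_0+\chi u$. Both pieces lie in $B_3$, and the new one has mean curvature at most $Ch$. This proves the bound on $\nu_W$.

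Finally, on $P_0$ the function $\dist(\cdot,P)$ is the norm of an affine map. Its supremum on $P_0\cap B_5$ is thus at most $C$ times its integral over the disc $P_0\cap\{|y|\le2\}$, which is part of $W$. Every point of $\Sigma\cap B_4$ is within $h$ of $P_0\cap B_5$, so \eqref{sup} follows.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:ann} and~\ref{thm:holes}}

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
Fix $\ep=\ep(n)$ small enough for Theorem~\ref{thm:pot}, and for Lemma~\ref{lem:mass} with $\delta=\min\{\delta_A,1/4\}$. We will choose $L$, then $\eta_1$, and finally $\eta_0$.

Call a pair $(x,r)$ \emph{admissible} if it satisfies the conditions in (a). Call a varifold $W$ in $B_1$ a \emph{repair} of $V$ if it equals $V$ outside the balls $B_{3\rho_i}(x_i)$, the measure $\nu_W$ is concentrated in these balls, and
\[
\nu_W(B_{3\rho_i}(x_i))\le C_3\rho_i^{m-1}\qquad\text{for all }i.
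\]
By Lemma~\ref{lem:area} and \eqref{cut}, we can fix $C_3=C_3(n)$ so that $W_0$ is a repair.

\step1{Every repair satisfies \eqref{hyp}, with $R=1/4$, at every admissible pair}
We have $\nu_W(B_1)\le C_3\eta_0$. By Lemma~\ref{lem:max} and (F1), any sequence of repairs with $\eta_0\to0$ subconverges in $B_1$ to a plane through the origin with constant integer multiplicity. By \eqref{outer}, this multiplicity is $0$ or $1$. So, for $\eta_0$ small in terms of $n$ and $\tau$,
\[
\mu_W(B_{1/4}(x))\le(1+\ep)\omega_m4^{-m}\qquad\text{for all }x\in\overline{B_{1/2}}.
\]

Now let $(x,r)$ be admissible and $s\ge r$. Let $I$ be the set of indices $i$ for which $B_{3\rho_i}(x_i)$ meets $B_s(x)$. For $i\in I$ we have $L\rho_i\le s+|x-x_i|<2s+3\rho_i$. If $L\ge12$, this gives $\rho_i\le4s/L$ and $|x-x_i|<2s$. If $I$ is nonempty, we use \eqref{sparse} at one index of $I$ to bound the contribution of the others. We find
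\[
\nu_W(B_s(x))\le C_3\sum_{i\in I}\rho_i^{m-1}\le C_3\big(L^{1-m}+\eta_0\big)(4s)^{m-1}\le\ep s^{m-1},
\]
provided $L=L(n)$ is large and $\eta_0$ is small.

\step2{Choice of the repair}
For small $\eta_0$, each pair $(x_i,L\rho_i)$ is admissible. Lemma~\ref{lem:mass}(a) for $W_0$ and Lemma~\ref{lem:area} give
\[
\mu_V(B_{L\rho_i}(x_i))\le\tfrac54\omega_m(L\rho_i)^m+C\rho_i^m\le\tfrac32\omega_m(L\rho_i)^m
\]
if $L$ is large. We fix such an $L=L(n)$, which we also require to be as in Lemma~\ref{lem:fill}.

We fill the holes with $h_i\le\eta_1\rho_i$, using that lemma after rescaling, and we cut around the others. If $\eta_1=\eta_1(n)$ is small, the result $W$ is a repair. For both kinds of hole,
\begin{equation}\label{cost}
\nu_W(B_{3\rho_i}(x_i))\le Ch_i\rho_i^{m-2}.
\end{equation}

\step3{Conclusion}
Let $P_{\rm out}$ be a plane attaining $h_0$, chosen through the origin if $\Sigma\cap A_{1/2}=\emptyset$. Lemma~\ref{lem:max} and \eqref{cost} give
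\begin{equation}\label{top}
\int_{B_1}\dist(\cdot,P_{\rm out})\,d\mu_W\le C\Big(h_0+\sum_{i=1}^Nh_i\rho_i^{m-2}\Big).
\end{equation}
Let $(x,r)$ be admissible. Since $r+|x-x_i|\le1$, \eqref{top} implies $E(W,x,1/4)\le C\Phi(x,r)$. Also, $r+|p-x|\ge\frac12(r+|x-x_i|)$ for $p\in B_{3\rho_i}(x_i)$. Theorem~\ref{thm:pot} and \eqref{cost} therefore yield
\begin{equation}\label{EW}
E(W,x,r)\le Cr\,\Phi(x,r).
\end{equation}
This proves (a), because $\mu_{V^\circ}\le\mu_W$.

If $x$ is as in (b), then $(x,r)$ is admissible for all $r\le1/4$, and $W=V$ near $x$. By Lemma~\ref{lem:mass}(a) and (F3), $x$ is regular. The curvature bound follows from \eqref{curv} and \eqref{EW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ann}]
Take $R_0\ge64L$ with $R_0^{1-m}\le\eta_0$. After rescaling, Theorem~\ref{thm:holes} applies with $N=1$, $x_1=0$ and $\rho_1=1/R$. Part (b) gives the regularity statement and \eqref{maincurv}.

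Return to the original scale, and let $W$ be the repair constructed above. Denote the bracket in \eqref{main} by $M(r)$, and note that $M(s)\le CM(r)$ when $s$ and $r$ are comparable. By \eqref{EW} and \eqref{top}, there are planes $P_s$, with $P_R=P_{\rm out}$, such that
\begin{equation}\label{planes}
s^{-m}\int_{B_s}\dist(\cdot,P_s)\,d\mu_W\le CM(s)\qquad\text{for }s\in[L,R/4]\text{ and }s=R.
\end{equation}
In any ball that avoids $B_3$, the varifold $W=V$ is stationary, and (F2) applies to the convex function $\dist(\cdot,P_s)$. Let $p\in\Sigma\cap A_r$. There are three cases.
\begin{itemize}
\item If $L\le r\le R/16$, then (F2) in $B_{r/4}(p)$ and \eqref{planes} give $\dist(p,P_{4r})\le CM(r)$.
\item If $r>R/16$, we use $P_R$. For $|p|>R/4$ we have $\dist(p,P_R)\le H(\Sigma,R/2)\le CM(r)$. For $|p|\le R/4$ we apply (F2) in $B_{R/64}(p)$.
\item If $r<L$ and $H(\Sigma,2)>\eta_1$, then $H(\Sigma,r)\le2L\le CM(r)$. If $r<L$ and $H(\Sigma,2)\le\eta_1$, the hole was filled, and we use $P_{4L}$. For $|p|\ge4$ we apply (F2) in $B_1(p)$, and for $|p|<4$ we apply \eqref{sup}.
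\end{itemize}
In each case $H(\Sigma,r)\le CM(r)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:end}]
Fix $\tau=1/2$. If $R\le2R_0$ or $r\ge R/4$, the claim follows from $H(\Sigma,r)\le\eta r$. Otherwise it follows from Theorem~\ref{thm:ann} in $B_{R/2}\setminus\overline{B_1}$, once we check the area bound in \eqref{outer}.

Rescale $R/2$ to $1$, and rotate so that $|x_n|\le\eta$ on $\Sigma\cap A_{1/2}$. Let $p\in\Sigma\cap A_{1/2}$. By the hypotheses at scale $|p|$, $\Sigma$ contains a graphical disc about $p$ of radius $c(n,C_0)$ and bounded curvature, lying within $\eta$ of a hyperplane through the origin. By interpolation, the disc is $C^1$-close to that hyperplane when $\eta$ is small. A definite portion of the disc then lies in $A_{1/2}$, so the hyperplane is close to $\{x_n=0\}$.

Consequently, $x=(y,x_n)\mapsto|x|\,y/|y|$ is a proper local diffeomorphism from $\Sigma\cap A_{1/2}$ to $B'_1\setminus\overline{B'_{1/4}}$, with Jacobian close to $1$. It is thus a finite covering. Its fibres are ordered by $x_n$, so the covering is trivial, and by connectedness it has at most one sheet. This gives the area bound.
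\end{proof}

\section{Stable minimal hypersurfaces in annuli}

In this section $m=n-1\le6$, and constants may depend on $\Lambda$. We use two results on stable hypersurfaces.
\begin{itemize}
\item A smooth, properly embedded, stable minimal hypersurface in $B_s(x)$ with area at most $\Lambda s^m$ satisfies $|\II|\le C/s$ in $B_{s/2}(x)$ \cite{SS81}.
\item A stationary codimension-one varifold with stable regular part and $\mathcal H^{m-1}$-null singular set has smooth embedded support \cite{Wic14}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]\leavevmode

\step1{Intermediate scales}
Test the first variation with $\zeta(|x|)(|x|^2+s^2)^{-m/2}x$, cut off in $B_R\setminus B_{R/2}$, as in Lemma~\ref{lem:area}. This gives ${\rm Area}(\Sigma\cap B_s)\le Cs^m$ for all $s\le R$. By \cite{SS81},
\begin{equation}\label{ss}
|\II_\Sigma|(x)\le C/|x|\qquad\text{for }2\le|x|\le R/2.
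\end{equation}

Consider a sequence $\Sigma_k$ of such hypersurfaces, and scales with $s_k\to\infty$ and $R_k/s_k\to\infty$. A subsequence of $\Sigma_k/s_k$ converges locally smoothly in $\R^n\setminus\{0\}$, with finite multiplicity, to an embedded stable minimal hypersurface. The limit has area at most $Cs^m$ in every $B_s$, so it is stationary across the origin. It is smooth there by \cite{Wic14}, and it remains stable because points have zero capacity. Applying \cite{SS81} in large balls, we see that it is a finite, possibly empty, union of parallel hyperplanes.

In particular, there is $L_1\ge2$ such that $|x||\II_\Sigma|\le1/2$ for $L_1\le|x|\le R/L_1$.

\step2{Each component is a single sheet}
Let $L_2\ge\max\{4L_1,R_0\}$ be large, and put $R':=R/L_2$. Fix $p\in\Sigma$ with $L_1<|p|\le R'/L_2$, and let $\Sigma'$ be the component of $\Sigma\cap\{L_1<|x|<R/L_1\}$ containing $p$.

We use a standard Morse-theoretic argument, as in \cite[\S3]{CKM17}. By Step 1, the function $|x|^2$ is strictly convex on $\Sigma'$, so all its critical points are nondegenerate minima. As the radius increases, components of its level sets can appear, but they never merge, split or disappear. Since $\Sigma'$ is connected, it meets each sphere of radius between $|p|$ and $R/L_1$ in a nonempty connected set. In particular, $\Sigma'\cap A_{R'/2}$ is connected.

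We claim that $\Sigma'$ satisfies \eqref{outer} at radius $R'$, with $\tau=1/2$, if $L_2=L_2(n,\Lambda)$ is large. Along any sequence with $L_2\to\infty$, the argument of Step 1 shows that $\Sigma'/R'$ subconverges to a union of parallel hyperplanes. One of them contains the origin, because $|p|/R'\to0$. The part of $\Sigma'\cap A_{R'/2}$ near this hyperplane consists of ordered graphs, each of which is a component of $\Sigma'\cap A_{R'/2}$. By connectedness there is one such graph and nothing else. This proves the claim.

\step3{Conclusion}
Apply \eqref{maincurv} to $\Sigma'/L_1$ in $B_{R'/L_1}\setminus\overline{B_1}$, and use the trivial bound $H(\cdot,r)\le2r$. We obtain
\[
|\II_\Sigma|(p)\le C\big(|p|^{1-n}+R^{-1}\big)\qquad\text{for }LL_1\le|p|\le R/L_2^2.
\]
For the remaining values of $|p|$ in $[2,R/2]$, the estimate follows from \eqref{ss}.
\end{proof}

\begin{thebibliography}{CFFS25}

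\bibitem[AA81]{AA81} W.~K. Allard and F.~J. Almgren, \emph{On the radial behavior of minimal surfaces and the uniqueness of their tangent cones}, Ann. of Math. 113 (1981).

\bibitem[All72]{All72} W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972).

\bibitem[Bra78]{Bra78} K.~A. Brakke, \emph{The motion of a surface by its mean curvature}, Princeton University Press, 1978.

\bibitem[BS18]{BS18} R. Buzano and B. Sharp, \emph{Qualitative and quantitative estimates for minimal hypersurfaces with bounded index and area}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem[CFFS25]{CFFS25} H. Chan, X. Fern\'andez-Real, A. Figalli and J. Serra, \emph{Global stable solutions to the free boundary Allen--Cahn and Bernoulli problems in 3D are one-dimensional}, preprint, 2025.

\bibitem[CKM17]{CKM17} O. Chodosh, D. Ketover and D. Maximo, \emph{Minimal hypersurfaces with bounded index}, Invent. Math. 209 (2017).

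\bibitem[DG61]{DG61} E. De Giorgi, \emph{Frontiere orientate di misura minima}, Seminario di Matematica della Scuola Normale Superiore di Pisa, 1961.

\bibitem[DM11]{DM11} F. Duzaar and G. Mingione, \emph{Gradient estimates via non-linear potentials}, Amer. J. Math. 133 (2011).

\bibitem[ESV23]{ESV23} N. Edelen, L. Spolaor and B. Velichkov, \emph{The symmetric (log-)epiperimetric inequality and a decay-growth estimate}, arXiv:2304.11129.

\bibitem[FFS26]{FFS26} X. Fern\'andez-Real, E. Florit-Simon and J. Serra, \emph{Improvement of flatness in annuli}, arXiv:2605.11110.

\bibitem[Flo26]{Flo26} E. Florit-Simon, \emph{Phase transitions with bounded index: Parallels to De Giorgi's conjecture}, arXiv:2602.03136.

\bibitem[Hut86]{Hut86} J.~E. Hutchinson, \emph{Second fundamental form for varifolds and the existence of surfaces minimising curvature}, Indiana Univ. Math. J. 35 (1986).

\bibitem[KM12]{KM12} T. Kuusi and G. Mingione, \emph{Universal potential estimates}, J. Funct. Anal. 262 (2012).

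\bibitem[Men12]{Men12} U. Menne, \emph{Decay estimates for the quadratic tilt-excess of integral varifolds}, Arch. Ration. Mech. Anal. 204 (2012); arXiv:0909.3253.

\bibitem[MN22]{MN22} F. Maggi and M. Novack, \emph{Isoperimetric residues and a mesoscale flatness criterion for hypersurfaces with bounded mean curvature}, arXiv:2205.02951.

\bibitem[Sch83]{Sch83} R. Schoen, \emph{Uniqueness, symmetry, and embeddedness of minimal surfaces}, J. Differential Geom. 18 (1983).

\bibitem[Sim83]{Sim83} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.

\bibitem[SS81]{SS81} R. Schoen and L. Simon, \emph{Regularity of stable minimal hypersurfaces}, Comm. Pure Appl. Math. 34 (1981).

\bibitem[Tys89]{Tys89} J. Tysk, \emph{Finiteness of index and total scalar curvature for minimal hypersurfaces}, Proc. Amer. Math. Soc. 105 (1989).

\bibitem[Wic14]{Wic14} N. Wickramasekera, \emph{A general regularity theory for stable codimension 1 integral varifolds}, Ann. of Math. 179 (2014).

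\end{thebibliography}

\end{document}
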